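\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\DeclareMathOperator{\nm}{nm}
\DeclareMathOperator{\Ext}{Ext}

\title{An explicit additive basis with $\exp((\log n)^{o(1)})$ representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a set $A\subseteq\mb N$, with membership decidable in deterministic time polynomial in the number of digits, such that every $n\in\mb N$ is a sum of two elements of $A$ in at least one and at most $\exp((\log n)^{o(1)})$ ways. This solves a problem raised by Jain, Pham, Sawhney and Zakharov.
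\end{abstract}

\maketitle

\section{Introduction}

For $A\subseteq\mb N$, let $\sigma_A(n)$ count the pairs $(a,a')\in A^2$ with $a+a'=n$. An old question of Sidon is whether one can have $1\le\sigma_A(n)\le n^{o(1)}$. Erd\H os \cite{Erd54} showed with a random set that even $1\le\sigma_A(n)\lesssim\log n$ is possible, while Erd\H os and Tur\'an \cite{ET41} conjectured that $\sigma_A$ cannot be both positive and bounded. Kolountzakis \cite{Kol95} gave a deterministic version of the random construction, which lists the elements up to $n$ in time $n^{O(1)}$.

Erd\H os also asked for an explicit example (see \cite{EG80}). This was supplied by Jain, Pham, Sawhney and Zakharov \cite{JPSZ24}. Like them, we call $A$ \emph{explicit} if a deterministic algorithm decides whether $n\in A$ in time $(\log n)^{O(1)}$. Using Ruzsa's modular bases \cite{Ruz90} as digit sets, they obtained an explicit $A$ with $1\le\sigma_A(n)\le n^{O(1/\log\log n)}$. Assuming that primes can be located in deterministic polynomial time, they improved the upper bound to $\exp(O(\sqrt{\log n}))$, and they raised the problem of reaching $\exp((\log n)^\eps)$. We do this unconditionally, with one set that works for all $\eps>0$.

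\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ and an explicit set $A\subseteq\mb N$ such that $A+A=\mb N$ and, for all $n\ge16$,
\[\sigma_A(n)\le\exp\big(\exp\big(C(\log\log n)^{1-c}\big)\big).\]
In particular, $\sigma_A(n)\le\exp((\log n)^{o(1)})$.
\end{theorem}

The proof derandomizes a random construction by means of randomness extractors. About half of the digits of an element are free. The others are hash values of lower digits, arranged along a tree. For fixed $n$, hash functions generated from a short random seed leave a small positive number of representations with very high probability. Writing the seed into the lowest digits of each element therefore gives a basis.

The difficulty is the upper bound, which has to hold for every seed. To obtain it, we let each element manufacture further seeds from its own lower digits. If $n$ has many partial representations on some block of digits, then these form a weak source of randomness, and all but a few of them produce seeds that are good for most of the next positions. We add together seeds produced at many scales. Their lengths grow quickly enough that a good seed cannot be spoiled by the shorter ones, and a code on the set of positions ensures that success at a small fraction of the scales takes care of almost every position.

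We do not reach the natural goal, which is an explicit set with $1\le\sigma_A(n)\lesssim\log n$, nor do we obtain a polylogarithmic bound. The obstacle is that every scale in our argument multiplies the bound on $\log\sigma_A(n)$ by a factor larger than one. We have not optimized $c$.

\subsection*{Notation}
We write $\mb N=\{0,1,\ldots\}$ and $[N]=\{0,\ldots,N-1\}$, identify $[2^s]$ with $\zo^s$, and pad strings with zeros when necessary. From now on logarithms are to base $2$. A random variable has \emph{min-entropy} at least $u$ if it takes no value with probability above $2^{-u}$. Closeness of distributions refers to total variation distance. A family of maps is \emph{efficient} if one deterministic algorithm evaluates it in time polynomial in the lengths of the strings involved. The finite fields we use have characteristic $2$, so they can be constructed efficiently \cite{Sho90}.

\section{Proof of Theorem \ref{thm:main}}

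The theorem follows from a finite statement.

\begin{proposition}\label{prop:finite}
There are absolute constants $C',C'',c'>0$ such that the following holds for every sufficiently large power of two $P$. Let $\log k=C'P^{C''}$ and $\eps=P^{-c'}$. There are an integer $N_P\in[2^k,2^{k^2}]$ and a set $A_P\subseteq[N_P]$ such that
\[A_P+A_P\supseteq[N_P]\qquad\text{and}\qquad\max_n\sigma_{A_P}(n)\le2^{k^{5\eps}}.\]
Given $P$, one can compute $N_P$ and decide membership in $A_P$ in time $k^{O(1)}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As in \cite{JPSZ24}, we use a mixed radix expansion. Fix a large power of two $P_0$ and take the radices $N_{P_0},N_{2P_0},N_{4P_0},\ldots$. Let $A$ consist of the integers whose digit with radix $N_P$ lies in $A_P$ for every $P$. Note that $0\in A_P$. Splitting each digit of $n$ separately shows that $A+A=\mb N$.

Suppose that the leading digit of $n$ has radix $N_P$ with $P>P_0$, and write $k_P$ for the corresponding value of $k$. Then $\log n\ge k_{P/2}$, so $k_P\le(\log n)^{O(1)}$. Hence $A$ is explicit. In a representation $n=a+a'$, once the lower digits are chosen, the sum of the next two digits has at most two possible values. Therefore
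\[\log\sigma_A(n)\le\sum_{P'=P_0,2P_0,\ldots,P}\Big(1+k_{P'}^{5(P')^{-c'}}\Big)\le\exp\big(O((\log k_P)^{1-c})\big)\]
with $c=\min(1/2,c'/C'')$. Since $\log k_P\lesssim\log\log n$, the theorem follows.
\end{proof}

\subsection{Ingredients and parameters}
We need three pseudorandom objects, which are built in Sections \ref{sec:codes} and \ref{sec:finger}. The first is a code that can be list recovered from very large lists.

\begin{lemma}\label{lem:code}
For every $\gamma\in(0,1/2)$ there are integers $a\ge4$ and $C\ge20$ with the following property. Let $N$ be a sufficiently large power of two, let $M=N^C$, and let $s\ge M$ be an integer. There is an efficient map $W\colon\zo^{Ns}\times[M]\to\zo^s$ such that, for every $S\subseteq\zo^s$ with $|S|\le2^{(1-\gamma)s}$, fewer than $2^{N^{1-1/a}s}$ strings $x$ satisfy $W(x,r)\in S$ for at least $M/N^2$ values of $r$.
\end{lemma}

The second is a version for two correlated messages, which will come from the two summands. Call $\mc B\subseteq\zo^s\times\zo^s$ \emph{$\beta$-sparse} if it contains at most a $2^{-\beta}$ fraction of each row, of each column, and of the diagonal.

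\begin{lemma}\label{lem:pair}
There are absolute integers $C_1\ge C_2\ge2$ with the following property. Let $\Delta$ be a sufficiently large power of two and $q=\Delta^{C_1}$. Let $s$ be an integer with $q\le s\le2^{\sqrt\Delta}$, and put $\lambda=\Delta^{C_2}s$. There is an efficient map $G\colon\zo^{\Delta\lambda}\times[q]\to\zo^s$ such that, for every $(s/\Delta)$-sparse $\mc B$, all but at most $2^\lambda$ pairs $(\eta,\eta')$ satisfy
\[\big|\{r\in[q]:(G(\eta,r),G(\eta',r))\in\mc B\}\big|\le q/\Delta.\]
\end{lemma}

We now fix the parameters. Let $a_*,C_*$ be the constants of Lemma \ref{lem:code} for $\gamma=1/(2C_1)$. For a large power of two $P$, put
\begin{gather*}
m=P^{C_*},\qquad R=2^{C_1m^2},\qquad D=R^P,\qquad T=D^m,\qquad k=T^P,\qquad b=k^{100},\\
\Delta=2^{m^3},\qquad q=\Delta^{C_1}=R^m=T^{1/P},\qquad t_0=m/P^2,\qquad\eps=P^{-1/a_*}.
\end{gather*}
Let $Q$ be the least power of two that is at least $T^\eps$, and let $e_p=T^2Q^{3p}$ for $0\le p\le P$. Asymptotic notation refers to $P\to\infty$. Since $\log k=C_1P^2m^3$, we have
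\begin{equation}\label{eq:par}
(\log k)^{O(P^2m)}=R^{o(1)},\qquad D^{t_0+6}\le\Delta,\qquad q^5\le Q\le T,\qquad Qe_P\le k^{4\eps}\le k.
\end{equation}

Lemma \ref{lem:code} with $N=P$ and $s=\log q$ gives efficient maps $r_1,\ldots,r_m\colon[T]\to[q]$. If $J$ is a set of $t_0$ indices and $L_j\subseteq[q]$ has size at most $q/\Delta$ for each $j\in J$, then $|\bigcup_jL_j|\le q^{1-1/(2C_1)}$, and so
\begin{equation}\label{eq:positions}
\big|\{y\in[T]:r_j(y)\in L_j\text{ for all }j\in J\}\big|\le Q.
\end{equation}

The third object is a short fingerprint whose fibers meet every product of small sets in few points.

\begin{lemma}\label{lem:finger}
Let $T\le E^*\le k$. There is a map $\phi$, computable in time $k^{O(1)}$, which assigns a string of at most $D^6E^*$ bits to each sequence $z_1,\ldots,z_j\in\zo^{k^2}$ with $0\le j\le D$, and has the following properties for each fixed $j$.
\begin{enumerate}
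\item The value $\phi(z_1,\ldots,z_j)$ determines $\phi(z_1,\ldots,z_l)$ for all $l\le j$.
\item If $T\le E\le E^*$ and $|\Pi_1|,\ldots,|\Pi_j|\le2^E$, then every fiber of $\phi$ contains at most $2^{R^3E}$ points of $\Pi_1\times\cdots\times\Pi_j$.
\end{enumerate}
\end{lemma}

\subsection{The construction}
For $0\le p\le P$, a \emph{word of level $p$} is an integer with $\ell_p=2T^p-1$ digits in base $b$, leading zeros allowed. If $p\ge1$, we read such a word from its least significant end as
\[x_0,\ldots,x_{T-1},\ v_1,\ldots,v_{\log T}.\]
The \emph{windows} $x_y$ are words of level $p-1$, and the \emph{check symbols} satisfy $v_i\in[B_i]$, where $B_i=b^{T/2^i}$.

A \emph{twist} $\psi$ is a family of functions $\psi_{p,i}\colon[b^{T\ell_{p-1}}]\to\mb Z/B_i\mb Z$, for $1\le p\le P$ and $1\le i\le\log T$. Twists are added pointwise. We generate twists from seeds using the following result of \cite{NN93,AGHP92}: there is an efficient family of functions $\zo^n\to\zo$, indexed by seeds of length $O(K+\log n)$, whose values at any $K$ distinct points are $2^{-K}$-close to uniform when the seed is uniform.

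Given $\tau\in\zo^s$ with $T^2\le s\le k$, cut it into $P\log T=\log k$ equal pieces, discarding any remainder, and use one piece for each function $\psi_{p,i}$. This defines a twist $\psi^\tau$. For uniform $\tau$ its component functions are independent, and any
\[K=\lfloor s/(\log k)^2\rfloor\]
bits in the table of one component are $2^{-K}$-close to uniform.

Next we describe the seeds that a word of level $p\ge1$ produces. For $0\le i\le m$, put
\[\lambda_i=R^{4i}Q^2e_{p-1},\qquad s_i=\lambda_i/\Delta^{C_2}.\]
By \eqref{eq:par},
\begin{equation}\label{eq:seeds}
s_i\ge Qe_{p-1}\qquad\text{and}\qquad s_1+\cdots+s_m\le D^{t_0}\lambda_m\le e_p.
\end{equation}
For $1\le i\le m$, let $G_i$ be given by Lemma \ref{lem:pair} with $s=s_i$, and let $\phi_i$ be given by Lemma \ref{lem:finger} with $E^*=D^{t_0}\lambda_i$. The output of $\phi_i$ has at most $\Delta\lambda_i$ bits, so it is a valid input to $G_i$.

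An \emph{$i$-block} is an interval $jD^i+[D^i]\subseteq[T]$. For $i\ge1$ it consists of $D$ consecutive $(i-1)$-blocks, its \emph{children}. Suppose that $y$ lies in child number $l+1$ of its $i$-block, and let $z_1,\ldots,z_l$ be the strings formed by the windows in the first $l$ children. Define
\[\tau_i(y)=G_i\big(\phi_i(z_1,\ldots,z_l),r_i(y)\big),\qquad\Theta_y=\sum_{i=1}^m\psi^{\tau_i(y)}.\]
Thus $\tau_i(y)$ depends only on windows that precede $y$ and lie in the same $i$-block.

\begin{definition}
Let $X_0(\psi)=[b]$. For $p\ge1$, let $X_p(\psi)$ be the set of words of level $p$ such that
\[x_y\in X_{p-1}(\psi+\Theta_y)\ \text{ for all }y,\qquad v_i=\psi_{p,i}(x_0,\ldots,x_{T-1})\ \text{ for all }i.\]
Let $\mc R_p(\nu;\psi,\psi')$ be the set of $(x,x')\in X_p(\psi)\times X_p(\psi')$ with $x+x'\equiv\nu\pmod{b^{\ell_p}}$.
\end{definition}

In other words, the digits of level $0$ are free, and every other digit is a function of the digits below it.

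\subsection{Random twists}
The check symbols have decreasing lengths so that the following estimate holds with a short seed. Hashing in stages in this way is an idea from \cite{CRSW13}.

\begin{lemma}\label{lem:random}
Let $0\le p\le P$ and $Qe_p\le s\le k$, and let $\tau\in\zo^s$ be uniform. Fix $\nu$ and a pair of twists, and form $(\psi,\psi')$ by adding $\psi^\tau$ to the first, to the second, or to both. Then
\[b/2\le|\mc R_p(\nu;\psi,\psi')|\le2b\]
except with probability at most $2^{-s/R}$.
\end{lemma}

\begin{proof}
Put $\kappa_j=(T^j-1)k^{-10}$. Let $\pi_j$ be the largest probability, over all choices of the fixed data, that $|\log(|\mc R_j|/b)|>\kappa_j$. Then $\pi_0=0$. We claim that for $1\le j\le p$,
\begin{equation}\label{eq:pi}
\pi_j\le2T\,2^{2e_j}\pi_{j-1}+2^{-K/100}\log T.
\end{equation}
This gives $\pi_p\le2^{6e_p-K/100}\le2^{-s/R}$, which proves the lemma.

A window has $T$ possible positions and two possible incoming carries. By \eqref{eq:seeds}, there are at most $2^{2e_j}$ possibilities for the pair $(\Theta_y,\Theta'_y)$ produced by the two summands. Except with the probability given by the first term of \eqref{eq:pi}, the estimate at level $j-1$ holds in all these cases. Choosing the windows in order, we then find $b^T2^{\pm T\kappa_{j-1}}$ choices for all the windows of the two summands. Call them \emph{candidates}. So far we have used only the pieces of $\tau$ belonging to levels below $j$.

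Now expose the pieces for $(j,1),\ldots,(j,\log T)$ in turn. At stage $i$, keep the candidates for which $v_i+v'_i$, plus the carry, agrees with $\nu$ in this position. Write $B=B_i$. Suppose that $n\in[B^2/2,2B^2]$ candidates enter the stage. We show that $(1\pm k^{-20})n/B$ of them survive, except with probability $2^{-K/100}$. As $B_1^2=b^T$, $B_{i+1}^2=B_i$ and $B_{\log T}=b$, this proves \eqref{eq:pi}.

Each candidate is a pair $(\xi,\xi')$ with $\xi'\equiv\nu-\xi\pmod{b^{T\ell_{j-1}}}$. Set aside the at most two with $\xi=\xi'$, and group $(\xi,\xi')$ with $(\xi',\xi)$ when both occur. The number of remaining survivors is a sum of at most $n$ variables in $[0,2]$. Each depends on the new function at no more than two points, and different variables use different points. For a truly random function the variables would be independent, each of these candidates would survive with probability $1/B$, and the total variance would be at most $4B$.

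Let $\mu$ be the largest even integer with $\mu\log B\le K/10$. Then $\mu\log B\ge K/20$ and $\mu\le k$. For a truly random function, the $\mu$th central moment is at most $(2\mu)^\mu(4B)^{\mu/2}$, as one sees by summing over partitions of the $\mu$ factors without singletons. Its expansion has at most $n^\mu$ terms, each bounded by $2^\mu$ and depending on at most $K$ bits. Using the seeded function therefore changes it by at most $2(2n)^\mu2^{-K}\le1$. By Markov's inequality and $B\ge k^{100}$, a deviation of $B^{3/4}$ has probability at most
\[2(4\mu B^{-1/4})^\mu\le B^{-\mu/5}\le2^{-K/100}.\qedhere\]
\end{proof}

\subsection{Arbitrary twists}
The following worst-case bound is the main step.

\begin{lemma}\label{lem:worst}
For all $0\le p\le P$ and all $\nu,\psi,\psi'$, we have $|\mc R_p(\nu;\psi,\psi')|\le2^{e_p}$.
\end{lemma}

\begin{proof}
We induct on $p$, starting from $|\mc R_0|=b$. Let $p\ge1$, and let $\nu_y$ be the windows of $\nu\bmod b^{\ell_p}$.

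A \emph{context} for an $i$-block $I$ is an arbitrary family of pairs of twists $(\chi_y,\chi'_y)_{y\in I}$. A \emph{solution} is a family $(x_y,x'_y)_{y\in I}$ such that, for each $y\in I$,
\begin{equation}\label{eq:sol}
(x_y,x'_y)\in\mc R_{p-1}\Big(\nu_y-\delta;\ \chi_y+\sum_{j\le i}\psi^{\tau_j},\ \chi'_y+\sum_{j\le i}\psi^{\tau'_j}\Big)
\end{equation}
for some $\delta\in\zo$. Here $\tau_j=\tau_j(y)$ is computed from the unprimed windows in $I$, and $\tau'_j$ from the primed ones.

Call $y\in I$ \emph{dangerous} if the set in \eqref{eq:sol} has more than $2b$ elements for some $\delta\in\zo$ and some seeds $\tau_j,\tau'_j\in\zo^{s_j}$, $j\le i$, whether or not these seeds arise from a solution. Say that the context has \emph{rank $t$} if there are $t$ indices $j\in\{i+1,\ldots,m\}$, with sets $L_j\subseteq[q]$ of size at most $q/\Delta$, such that every dangerous $y$ has $r_j(y)\in L_j$ for each of these indices. Every context has rank $0$.

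We prove by induction on $i$ that, for $0\le t\le t_0$,
\begin{equation}\label{eq:claim}
\text{a context of rank $t$ for an $i$-block has at most $2^{D^{t_0-t}\lambda_i}$ solutions.}
\end{equation}
The lemma follows by taking $i=m$, $t=0$ and the constant context $(\psi,\psi')$. Indeed, a pair in $\mc R_p$ is determined by its windows, these form a solution, and $D^{t_0}\lambda_m\le e_p$.

If $i=0$, there are at most $2^{e_{p-1}+1}\le2^{\lambda_0}$ solutions. If $t=t_0$, then at most $Q$ positions are dangerous by \eqref{eq:positions}. Choosing the windows in order gives at most
\[(4b)^T2^{Q(e_{p-1}+1)}\le2^{\lambda_0}\]
solutions, since $e_{p-1}\ge T^2$. So assume that $i\ge1$ and $t<t_0$, and put $F=D^{t_0-t}\lambda_{i-1}$.

Let $\mc B$ consist of the pairs $(\tau_i,\tau'_i)$ for which the set in \eqref{eq:sol} has more than $2b$ elements for some $y\in I$, some $\delta$, and some seeds $\tau_j,\tau'_j$ with $j<i$. This relation depends only on the context. The seeds with $j<i$ have at most $4s_i/R^4$ bits in total. By Lemma \ref{lem:random} and a union bound, the density of $\mc B$ in any row, in any column, or in the diagonal is at most
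\[2T\cdot2^{4s_i/R^4}\cdot2^{-s_i/R}\le2^{-s_i/\Delta}.\]
Lemma \ref{lem:pair} thus applies to $\mc B$ and $G_i$, with at most $2^{\lambda_i}$ exceptional pairs $(\eta,\eta')$.

Consider a partial solution, defined on the first $l<D$ children of $I$, and let $\eta,\eta'$ be the values of $\phi_i$ on its two sides. Its extensions to the next child are the solutions for the context
\[\big(\chi_y+\psi^{G_i(\eta,r_i(y))},\ \chi'_y+\psi^{G_i(\eta',r_i(y))}\big).\]
A position $y$ that is dangerous for this context is dangerous for the original one, and in addition
\[r_i(y)\in L_i:=\{r:(G_i(\eta,r),G_i(\eta',r))\in\mc B\}.\]
So the new context always has rank $t$, and it has rank $t+1$ unless $(\eta,\eta')$ is exceptional. By induction there are always at most $2^F$ extensions, and at most $2^{F/D}$ unless $(\eta,\eta')$ is exceptional.

We next count the partial solutions with a given $(\eta,\eta')$. By Lemma \ref{lem:finger}(1), this pair determines the contexts of the first $l$ children. The unprimed content of each of these children therefore lies in a fixed set of size at most $2^F$. By Lemma \ref{lem:finger}(2), there are at most $2^{R^3F}$ possibilities for the unprimed side. Each has at most $2^T$ primed partners, one for each choice of the $\delta$'s.

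Writing $n_l$ for the number of partial solutions on $l$ children, we have shown that
\[n_{l+1}\le2^{F/D}n_l+2^{\lambda_i+R^3F+T+F}.\]
Since $n_0=1$ and $\lambda_i,T\le F$, it follows that $n_D\le(D+1)2^{(R^3+4)F}\le2^{R^4F}$. This is \eqref{eq:claim}.
\end{proof}

\subsection{The finite basis and computational details}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Put $H=2^{Qe_P}$ and $N_P=Hb^{\ell_P}$. Define
\begin{align*}
Y(\psi)&=\{(x\bmod b^j)+wb^j:\ x\in X_P(\psi),\ j\in[\ell_P],\ w\in[2b]\},\\
A_P&=\{\omega+Hy:\ \omega\in[H],\ y\in Y(\psi^\omega)\cup Y(0)\}\cap[N_P].
\end{align*}

We first check that $A_P+A_P\supseteq[N_P]$. Since $[H]\subseteq A_P$, we may assume that $H\le n<N_P$. By Lemma \ref{lem:random}, some $\omega\in[H]$ makes $\mc R_P(\nu;\psi^\omega,0)$ nonempty both for $\nu=\lfloor n/H\rfloor$ and for $\nu=\lfloor n/H\rfloor-1$. For one of these values we can write $n=\omega+\omega'+H\nu$ with $\omega'\in[H]$. Take $(x,x')\in\mc R_P(\nu;\psi^\omega,0)$. Let $j=0$ if $\nu<2b$, and otherwise choose $j$ with $2b^j\le\nu<2b^{j+1}$. Then
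\[\nu=(x\bmod b^j)+(x'\bmod b^j)+wb^j\]
for some $w\in[2b]$. Hence $\nu\in Y(\psi^\omega)+Y(0)$ and $n\in A_P+A_P$.

Next we count the representations $n=(\omega+Hy)+(\omega'+Hy')$. The choice of $\omega$ determines $\omega'$ and $\nu=y+y'$, and leaves four choices for the two twists. At the cost of a factor $2$, assume that the truncation points satisfy $j\le j'$. There are at most $4kb$ choices for $j$ and $w$. It remains to count the lowest $j$ digits of two words whose sum is $\nu$ modulo $b^j$. These digits split into at most $T$ complete windows of each level $p<P$, together with check digits. A check digit is determined by the digits below it. For a complete window, the digits below it determine the two twists and the incoming carry, so Lemma \ref{lem:worst} leaves at most $2^{e_P}$ choices. By \eqref{eq:par},
\[\sigma_{A_P}(n)\le32kb\,H\,2^{PTe_P}\le2^{k^{5\eps}}.\]

Finally, to test whether $y\in Y(\psi)$, we try each $j$. We check that $y<2b^{j+1}$, and that every check digit among the lowest $j$ digits has the value prescribed by the digits below it. There are $O(k)$ windows over all levels, and the twist at each one is a sum of at most $Pm+1$ seeded twists. Every seed, and every value of a seeded twist, is computable in time $k^{O(1)}$.
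\end{proof}

\subsection{The two codes}\label{sec:codes}
We use the following published results. The first is the somewhere-condenser obtained from sum-product estimates \cite{BKSSW10,Raz05,Zuc07}, applied to the uniform distribution on a set; see also \cite{GLZ24} for its use with subconstant $\delta$.

\begin{theorem}\label{thm:cond}
For every $\gamma\in(0,1/2)$ there is $C_0$ with the following property. If $0<\delta\le1/2$ and $n\ge\delta^{-2C_0}$, there is an efficient list of at most $\delta^{-C_0}$ maps $\zo^n\to\zo^{n'}$, where $\delta^{C_0}n\le n'\le n$, such that every set of at least $2^{\delta n}$ strings has an image of size at least $2^{(1-\gamma)n'}$ under one of them.
\end{theorem}

The second consists of the two non-malleable extractors of Li \cite[Section~1.1]{Li17}. Below, $U$ denotes an independent uniform string of the appropriate length.

\begin{theorem}\label{thm:li}
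There are absolute constants $C\ge1$ and $\gamma_0\in(0,1)$ such that the following hold.
\begin{enumerate}
\item Let $0<\zeta\le1/4$ and $u\ge w=\lceil C(\log n+\log(1/\zeta)\log\log(1/\zeta))\rceil$. There is an efficient map $\nm\colon\zo^n\times\zo^w\to\zo^{\lfloor u/4\rfloor}$ with the following property. If $Z$ has min-entropy at least $u$, $Y$ is uniform and independent of $Z$, and $f$ has no fixed point, then $(\nm(Z,Y),\nm(Z,f(Y)),Y)$ is $\zeta$-close to $(U,\nm(Z,f(Y)),Y)$.
\item For large $n$, there is an efficient map $\nm_2\colon\zo^n\times\zo^n\to\zo^{\lfloor\gamma_0n\rfloor}$ with the following property. If $Y,Z$ are independent with min-entropy at least $(1-\gamma_0)n$, $f$ has no fixed point, and $g$ is arbitrary, then $(\nm_2(Y,Z),\nm_2(f(Y),g(Z)))$ is $2^{-\gamma_0n/\log n}$-close to $(U,\nm_2(f(Y),g(Z)))$.
\end{enumerate}
\end{theorem}

Lemma \ref{lem:code} is a combination of known tools: Theorem \ref{thm:cond}, the curve merger of Dvir and Wigderson \cite{DW11} with its analysis in \cite{DKSS13}, and random translations as in \cite{EOT10}.

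\begin{proof}[Proof of Lemma \ref{lem:code}]
Take an integer $C\ge10/\gamma$. Let $\ell=\lceil s/\log M\rceil$ and $s'=\ell\log M=(1+o(1))s$, and identify $\zo^{s'}$ with $\mb F_M^\ell$. Apply Theorem \ref{thm:cond} with $\gamma/8$, $n=Ns$ and $\delta=N^{-1/a}$, where $a\ge\max(4,2C_0)$. It gives at most $\sqrt N$ maps with output length at least $\sqrt Ns$. Cut their outputs into pieces of length $s'$. We obtain at most $N^2$ maps $W_i\colon\zo^{Ns}\to\mb F_M^\ell$ such that every set $X$ with $|X|\ge2^{N^{1-1/a}s}$ satisfies $|W_i(X)|\ge M^{(1-\gamma/4)\ell}$ for some $i$.

Let $\Gamma_x\colon\mb F_M\to\mb F_M^\ell$ be the interpolating curve, of degree less than $N^2$, that takes the values $W_i(x)$ at fixed distinct points. Define $W(x,r)$ to be the first $s$ bits of $\Gamma_x(r)$.

Suppose that the conclusion fails for $S$. Let $X$ be the set of strings in question, and choose $i$ as above. A random choice shows that $\lceil s'M^{\gamma\ell/4}\rceil$ translates of $W_i(X)$ cover $\mb F_M^\ell$. Apply the same translations to the preimage of $S$ in $\mb F_M^\ell$, and let $S^*$ be their union. Then $|S^*|\le M^{(1-\gamma/2)\ell}<\kappa^\ell$, where $\kappa=M/(2N^4)$. Every point of $\mb F_M^\ell$ lies on a curve of degree less than $N^2$ that is in $S^*$ for at least $M/N^2$ parameter values.

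For a large even $\mu$, counting coefficients gives a nonzero polynomial $F$ of degree less than $\kappa\mu$ that vanishes to order $\mu$ on $S^*$. Restrict a Hasse derivative of $F$ of order less than $\mu/2$ to one of the curves. The restriction has degree less than $M\mu/(2N^2)$, and at least that many zeros counted with multiplicity, so it vanishes. Thus $F$ vanishes to order $\mu/2$ at every point of $\mb F_M^\ell$. The Schwartz--Zippel lemma with multiplicities \cite{DKSS13} says that the sum of all multiplicities is at most $M^{\ell-1}\deg F$. Hence $\deg F\ge M\mu/2$, a contradiction.
\end{proof}

For Lemma \ref{lem:pair}, we distinguish the two messages by a short tag, as in \cite{CGL16}. We obtain approximate independence by conditioning on a few random symbols, as in \cite{RT12}.

\begin{proof}[Proof of Lemma \ref{lem:pair}]
Fix $\gamma\le\gamma_0/4$ with $1/\gamma$ an integer, and let $a,C$ be given by Lemma \ref{lem:code}. Put $N=\Delta^{2a}$, $M=N^C$, $C_1=6aC$ and $C_2=2a-1$, so that $q=M^3$ and $\Delta\lambda=Ns$. Let $W$ be the map of Lemma \ref{lem:code} with output length $s'=s/\gamma$. View $\eta\in\zo^{Ns}$ also as a polynomial of degree less than $N$ over $\mb F_{2^s}$. For $r=(r_0,r_1,r_2)\in[M]^3$, let $G(\eta,r)$ be the first $s$ bits of
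\[\nm_2\big((W(\eta,r_1),\alpha),(W(\eta,r_2),\alpha)\big),\qquad\text{where }\alpha=\eta(r_0).\]

Suppose that more than $2^\lambda$ pairs violate the conclusion. Either half of them are diagonal or half are not, and in that class one coordinate takes at least $2^{\lambda/3}$ values. Transposing $\mc B$ if necessary, we find a set $X$ with $|X|\ge2^{\lambda/3}$ and a map $\eta\mapsto\eta'$ on $X$ such that every $(\eta,\eta')$ violates the conclusion. This map is either the identity or has no fixed point.

Choose $\eta\in X$ and $r_0,r_1,r_2,\rho_1,\rho_2,\ldots\in[M]$ uniformly and independently. Put $\alpha'=\eta'(r_0)$ and
\[V_\rho=(W(\eta,\rho),W(\eta',\rho)),\qquad\mc T_j=(r_0,\alpha,\alpha',\rho_1,V_{\rho_1},\ldots,\rho_j,V_{\rho_j}).\]
The Shannon entropies $h_j=\mathrm H(V_{r_1}\mid\mc T_j,r_1)$ lie in $[0,2s']$. Hence some $j<\Delta^3$ satisfies
\begin{equation}\label{eq:info}
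\mathrm I(V_{r_1};V_{r_2}\mid\mc T_j,r_1,r_2)=h_j-h_{j+1}\le2s'/\Delta^3.
\end{equation}
Fix this $j$. Given the indices, $\mc T_j$ divides $X$ into at most $2^{2s'\Delta^3}$ cells. Except with probability $2^{-s'}$, the cell containing $\eta$ has size at least
\[2^{\lambda/3-2s'\Delta^3-s'}\ge2^{N^{1-1/a}s'+s'}.\]

Call $v$ \emph{heavy} for a cell if, for some $\rho$, the equation $W(\eta,\rho)=v$ holds on more than a $2^{-(1-2\gamma)s'}$ fraction of the cell. There are at most $M2^{(1-2\gamma)s'}\le2^{(1-\gamma)s'}$ heavy values. By Lemma \ref{lem:code}, $W(\eta,r_1)$ is heavy with probability at most $N^{-2}+2^{1-s'}$, and likewise for $r_2$.

Let $\mc E$ be the event that neither value is heavy, that $(G(\eta,r),G(\eta',r))\in\mc B$, and, in the case without fixed points, that $\alpha\ne\alpha'$. In that case $\mb P(\alpha=\alpha')\le N/M$. So in both cases $\mb P(\mc E)\ge1/(2\Delta)$.

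Let $\mb Q$ be the law obtained by sampling $V_{r_1}$ and $V_{r_2}$ independently given $(\mc T_j,r_1,r_2)$. We claim that $\mb Q(\mc E)\le2^{1-s/\Delta}$. Fix $(\mc T_j,r_1,r_2)$, which fixes $\alpha$ and $\alpha'$. On the values that are not heavy, the law of each of $W(\eta,r_1),W(\eta,r_2)$ is bounded pointwise by a law of min-entropy at least $(1-2\gamma)s'\ge(1-\gamma_0)(s'+s)$. For an upper bound we may use these laws instead. The second coordinate of $V_{r_1}$ is a random function of its first coordinate, and the same holds independently for $V_{r_2}$. Condition on these two functions.

If $\alpha\ne\alpha'$, passing from the unprimed inputs of $\nm_2$ to the primed ones has no fixed point. Theorem \ref{thm:li}(2) then shows that $G(\eta,r)$ is close to uniform given $G(\eta',r)$. In the diagonal case it shows that their common value is close to uniform. The error is at most $2^{-s/\Delta}$ because $\log s\le\sqrt\Delta$. The claim now follows from the sparseness of $\mc B$.

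The relative entropy of $\mb P$ with respect to $\mb Q$, on the variables $(\mc T_j,r_1,r_2,V_{r_1},V_{r_2})$, is the left side of \eqref{eq:info}. By data processing it is at least $\mb P(\mc E)\log(1/\mb Q(\mc E))-1$. Thus
\[\frac1{2\Delta}\Big(\frac s\Delta-1\Big)-1\le\frac{2s}{\gamma\Delta^3},\]
which is false for large $\Delta$, since $s\ge\Delta^3$.
\end{proof}

\subsection{The fingerprint}\label{sec:finger}
We first build an extractor for a source and an independent block source. It follows the method of Rao \cite{Rao09} and Barak, Rao, Shaltiel and Wigderson \cite{BRSW12}, in which a table of candidate outputs is merged repeatedly. We give the proof because we need a very small error.

\begin{lemma}\label{lem:extract}
There is $d=O(P^2m)$ such that, for every integer $u\in[R^3,k]$, there is an efficient map $h_u\colon(\zo^{k^3})^{d+1}\to\zo^w$, for some $w\le u$, with the following property. Let $z$ be uniform on a set $\Pi$ with $|\Pi|\ge2^u$. Let $(Z_1,\ldots,Z_d)$ be independent of $z$, with each $Z_i$ having min-entropy at least $u$ given any value of $Z_{<i}$. Then, for every $v$,
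\[\mb P\big(h_u(z,Z_1,\ldots,Z_d)=v\big)\le2^{-u/R^2}.\]
\end{lemma}

\begin{proof}
Put $\zeta=2^{-4u/R^2}$. Take $\nm$ from Theorem \ref{thm:li}(1) with min-entropy $u/2$ and error $\zeta$. Denote its seed length by $w+1$, and keep $w+1$ bits of its output. By \eqref{eq:par}, we have $\log(1/\zeta)\le w\le u/(100R)$. The same theorem with error $1/4$ gives a map $\Ext$ with $w$ output bits and a seed of length $O(\log k)$. We pad this seed to length $d\log R$, where $d=O(P^2m)$.

Label the leaves $y$ of the complete binary tree of height $d\log R$ by $W_y=\Ext(z,y)$. For a vertex $x$ with children $x0,x1$ and height in $((i-1)\log R,i\log R]$, put
\[V_x=\nm(Z_i,(W_{x0},0))\oplus\nm(Z_i,(W_{x1},1)),\]
and let $W_x$ be the first $w$ bits of $\nm(z,V_x)$. The value of $h_u$ is the label $W$ of the root.

We begin by partitioning $\Pi$. As long as at least $\zeta|\Pi|$ points remain, some $W_y$ is $1/4$-close to uniform on them. The values of probability at most $2^{1-w}$ then account for at least half of the remaining points, and we remove those points as one part. At a cost of $\zeta$ in the final bound, we may therefore assume that $z$ is uniform on one part. It has min-entropy at least $7u/8$, and there is a leaf $y$ such that $W_y$ takes no value with probability above $4\cdot2^{-w}$.

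For a source $Z$ of min-entropy at least $u/2$, call a seed $\tau$ \emph{bad} if, for some $\tau'\ne\tau$, the pair $(\nm(Z,\tau),\nm(Z,\tau'))$ is not $\sqrt\zeta$-close to $(U,\nm(Z,\tau'))$. Letting $f(\tau)$ be the worst $\tau'$ in Theorem \ref{thm:li}(1) shows that at most a $\sqrt\zeta$ fraction of the seeds are bad.

Say that a label is \emph{$\theta$-spread given $\mc T$} if, for every $\rho$, it falls into any $\mc T$-dependent set of density at most $\rho$ with probability at most $4\rho+\theta$. The label $W_y$ is $0$-spread. Suppose that the ancestor of $y$ at height $(i-1)\log R$ has a label that is $\theta$-spread given $Z_{<i}$. Consider the subtree formed by the ancestor at height $i\log R$ and the $\log R$ layers below it. Starting from $\mc T=Z_{<i}$, we add to $\mc T$ the $W$'s of its bottom layer, then the $V$'s of the next layer, then the $W$'s of that layer, and so on.

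Each batch is a function of the current $\mc T$ and of only one of $z,Z_i$. Hence $z$ and $Z_i$ remain independent given $\mc T$, and revealing a batch does not change the conditional law of the other variable. At most $4R(w+1)\le u/8$ bits are revealed. So at each step both variables have conditional min-entropy at least $u/2$, except with probability $2^{1-u/8}\le\zeta$.

Suppose that the current $W$ on the path from $y$ is $\theta$-spread given $\mc T$. With its extra bit, it is a bad seed for $Z_i$ given $\mc T$ with probability at most $\theta+O(\sqrt\zeta)$. After the $W$'s of its layer are revealed, the $V$ at its parent is therefore $(\theta+O(\sqrt\zeta))$-close to uniform given $\mc T$, on average over $\mc T$. This $V$ is in turn a bad seed for $z$ given $\mc T$ with probability at most $\theta+O(\sqrt\zeta)$. After the $V$'s are revealed, the $W$ at the parent is $(\theta+O(\sqrt\zeta))$-close to uniform given $\mc T$. Since it is a function of $(z,\mc T)$, the same holds given $(\mc T,Z_i)$.

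We can thus continue up the subtree, and then on to $i+1$. The label of the root is $O(d\sqrt\zeta\log R)$-close to uniform. The required probability is at most $\zeta+2^{-w}+O(d\sqrt\zeta\log R)\le2^{-u/R^2}$.
\end{proof}

To prove Lemma \ref{lem:finger}, we hash each $z_l$ using earlier terms of the sequence as the block source. The counting argument is in the spirit of \cite{AR05}.

\begin{proof}[Proof of Lemma \ref{lem:finger}]
Bisect an interval $I\subseteq\{1,\ldots,D\}$ repeatedly, as evenly as possible, to form a binary tree of height at most $\log D$. A \emph{pattern in $I$} is a sequence of intervals $J_1<\cdots<J_d$ that are left siblings of vertices on a single path from the root to a leaf. Over all $I$ there are at most $D^4$ patterns.

Give the points of $I$ weights in $[0,1]$. We claim that if the total weight exceeds $\Omega=(\log D+1)^d$, then all the intervals of some pattern in $I$ have weight at least $1$. Indeed, let $f(h,d)$ be the supremum of the total weight for a tree of height at most $h$ with no such pattern of length $d$. Then $f(0,d)\le1$. If the left child of the root has weight less than $1$, the total is at most $1+f(h-1,d)$. Otherwise $d\ge2$ and the total is at most $f(h-1,d)+f(h-1,d-1)$. Hence $f(h,d)\le(h+1)^d$, which proves the claim. By \eqref{eq:par}, $\Omega=R^{o(1)}$.

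Write $z_{\le J}=(z_1,\ldots,z_{\max J})$. Define $\phi(z_1,\ldots,z_j)$ to be the list of all values
\[h_u(z_l,z_{\le J_1},\ldots,z_{\le J_d}),\]
where $l\le j$, the pattern lies to the left of $l$, and $u\in[R^3,E^*]$ is a power of two. This list has at most $2D^5E^*$ bits, and property (1) is clear.

For (2), fix a value of $\phi$. Let $X_l\subseteq\Pi_1\times\cdots\times\Pi_l$ consist of the sequences whose fingerprint agrees with it. Call a member of $X_{l-1}$ \emph{rich} if it has more than $2^{E/D}$ extensions in $X_l$. We will show that at most $2^{R^3E/2}$ members are rich. Then $|X_l|\le2^{E/D}|X_{l-1}|+2^{R^3E/2+E}$, and so
\[|X_j|\le(D+1)2^{R^3E/2+2E}\le2^{R^3E}.\]

Suppose that there are more rich sequences. Pigeonhole the numbers of continuations dyadically, working from the last coordinate to the first and losing a factor of at most $2E+2$ each time. We obtain a family of rich sequences in which every prefix of length $i-1$ has exactly $2^{\beta_i}$ continuations by one term, where $0\le\beta_i\le E$ and
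\[\sum_{i<l}\beta_i\ge R^3E/2-D\log(2E+2)\ge R^3E/4.\]
Give $i$ the weight $\beta_i/E$. Since $\Omega\log D=R^{o(1)}$, we can greedily find $2R^2\log D$ consecutive intervals in $\{1,\ldots,l-1\}$, each of weight greater than $\Omega$.

We now choose a sequence from the family, one interval at a time. We maintain a set $\Pi$, initially $\Pi_l$, that contains every $z_l$ by which the final sequence could be extended. Suppose that $|\Pi|>2^{E/D}$ at the start of an interval. Take the power of two $u$ with $u\le\log|\Pi|<2u$; then $R^3\le u\le E$. Take also a pattern in the interval whose members all have weight at least $1$.

Continue the sequence uniformly at random within the family to the end of the interval. Each $Z_i=z_{\le J_i}$ has min-entropy at least $E\ge u$ given $Z_{<i}$. By Lemma \ref{lem:extract}, for some continuation at most $2^{-u/R^2}|\Pi|$ points $z\in\Pi$ give the prescribed value of $h_u(z,Z_1,\ldots,Z_d)$. Choose this continuation and replace $\Pi$ by the set of those points.

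Each such step empties $\Pi$ or multiplies $\log|\Pi|$ by at most $1-1/(2R^2)$. After at most $2R^2\log D$ steps we have $|\Pi|\le2^{E/D}$. Any completion of the sequence within the family then fails to be rich, a contradiction.
\end{proof}

\end{document}
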